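\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\J}{{\cal J}}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Multiple solutions\\ for asymptotically $p$-linear problems\\
of $p$-Laplacian type:\\ almost every parameter, but not every one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem on a bounded domain for the equation
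\[
-\divg(A(x,u)|\nabla u|^{p-2}\nabla u)+\frac1p A_t(x,u)|\nabla u|^p=f(x,u)+\mu|u|^{p-2}u,
\]
where $A(x,\cdot)$ is even and $f(x,\cdot)$ is odd and asymptotically $p$-linear at zero and at infinity. For every $p>1$, and with no non--resonance assumption, we prove that for almost every $\mu$ there are at least as many pairs of bounded nontrivial solutions as there are variational eigenvalues crossed between zero and infinity. We also give four conditions, two of which allow resonance, under which a given $\mu$ is not exceptional.

Two examples with only the trivial solution show that ``almost every'' cannot be replaced by ``every''. One is semilinear and resonant. The other is non--resonant, and its coefficient jumps across a segment.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, $N\ge2$, and let $p>1$. We are concerned with the problems
\[
(P_\mu)\quad\left\{\begin{array}{ll}
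-\divg(A(x,u)|\nabla u|^{p-2}\nabla u)+\dfrac1p A_t(x,u)|\nabla u|^p=f_\mu(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\]
where $A_t=\partial A/\partial t$ and $f_\mu(x,t)=f(x,t)+\mu|t|^{p-2}t$, $\mu\in\R$. With $F(x,t)=\int_0^tf(x,s)ds$, the corresponding functional is
\[
\J_\mu(u)=\frac1p\int_\Omega A(x,u)|\nabla u|^p-\int_\Omega F(x,u)-\frac\mu p\int_\Omega|u|^p .
\]
We write $(P)$ and $\J$ when $\mu=0$. Let $|\cdot|_q$ be the norm of $L^q(\Omega)$, let $W=W^{1,p}_0(\Omega)$ with $\|u\|=|\nabla u|_p$, and let $X=W\cap L^\infty(\Omega)$ with $\|u\|_X=\|u\|+|u|_\infty$. Put $\sa(\xi)=|\xi|^{p-2}\xi$. By a {\sl solution} we mean a function $u\in X$ such that
\begin{equation}\label{dJ}
\langle d\J_\mu(u),\varphi\rangle=\int_\Omega\Big(A(x,u)\,\sa(\nabla u)\cdot\nabla\varphi+\frac1pA_t(x,u)|\nabla u|^p\varphi-f_\mu(x,u)\varphi\Big)
\end{equation}
vanishes for all $\varphi\in X$.

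Throughout the paper $A(x,\cdot)$ is even, $f(x,\cdot)$ is odd, limits in $t$ are uniform for a.e.\ $x\in\Omega$, and the following hypotheses hold:
\begin{description}
\item[$(H_0)$] $A$ and $A_t$ are Carath\'eodory functions, bounded on $\Omega\times[-r,r]$ for each $r$;
\item[$(H_1)$] $A\ge\alpha_0$ for a constant $\alpha_0>0$;
\item[$(H_2)$] $A(x,t)\to A^\infty(x)$ as $|t|\to\infty$, with $A^\infty\in L^\infty(\Omega)$;
\item[$(h_0)$] $f$ is a Carath\'eodory function, bounded on $\Omega\times[-r,r]$ for each $r$;
\item[$(h_1)$] $f(x,t)/(|t|^{p-2}t)\to\lambda^\infty\in\R$ as $|t|\to\infty$;
\item[$(h_2)$] $f(x,t)/(|t|^{p-2}t)\to\lambda^0\in\R$ as $t\to0$.
\end{description}
Problem $(P)$ is {\sl non--resonant} if $\lambda^\infty$ does not belong to the set $\sigma(A^\infty_p)$ of Dirichlet eigenvalues of $-\divg(A^\infty\sa(\nabla u))=\lambda|u|^{p-2}u$.

One expects a pair of solutions for each eigenvalue crossed between zero and infinity. For $p=2$ and $A\equiv1$, results of this kind go back to Amann and Zehnder \cite{AZ} and to Bartolo, Benci and Fortunato \cite{BBF}. Perera and Szulkin \cite{PS} treated the $p$-Laplacian, using eigenvalues defined by the cohomological index; see \cite{CDV} for later results without symmetry. For coefficients depending on $u$, Candela, Palmieri and Perera \cite[Theorem 4.1]{CPP} stated the expected count in the non--resonant case, assuming $p>N$ and
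\begin{description}
\item[$(H_3)$] $A_t(x,t)\,t\to0$ as $|t|\to\infty$;
\item[$(H_4)$] $A+\frac1pA_t\,t\ge\alpha_1A$ on $\Omega\times\R$ for a constant $\alpha_1>0$.
\end{description}
Candela and Palmieri \cite{CP17} then considered all $p>1$ and more general integrands, still in the non--resonant case. For $p\ne2$ non--resonance can rarely be checked: the spectrum is not known to be countable, and Bobkov \cite{Bob} has shown that the Ljusternik--Schnirelman eigenvalues need not exhaust it.

The natural question is whether the count holds for all $p>1$ with no condition on the spectrum. We show that it holds for almost every $\mu$, and in general not for every $\mu$.
\begin{itemize}
\item Theorem \ref{main}(a) gives the full count for almost every $\mu$. It uses neither non--resonance nor $(H_4)$. Hypothesis $(H_3)$ is dropped if $p>N$ and weakened if $p\le N$. Part (b) gives the count for $(P)$ itself under any one of four conditions. In one of them, the dependence of $A$ on $u$ makes resonance harmless.
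\item Theorem \ref{exB} gives a non--resonant problem with $p=N=2$ which satisfies $(H_0)$--$(H_4)$, crosses an eigenvalue, and has only the trivial solution.
\item Theorem \ref{exA} gives a resonant problem $-\Delta u=\lambda u+g(x,u)$, with $g$ smooth, odd and bounded, which crosses $N-1$ eigenvalues and has only the trivial solution.
\end{itemize}

Theorem \ref{exB} shows that \cite[Theorem 4.1]{CPP} does not extend to all $p>1$ as it stands. It also reveals a gap in its proof, since the a priori bound in \cite[Proposition 3.5]{CPP} is false as stated (Remark \ref{gap}). We therefore use no result of \cite{CPP,CP17}; we have not checked whether the hypotheses of \cite{CP17} exclude the example. We prove the statement of \cite{CPP}, for all $p>1$ and without $(H_4)$, if $A/A^\infty$ is Lipschitz in $x$ or $\lambda^\infty$ lies below the second eigenvalue. In the remaining cases with $p>N$ we obtain it in general only after an arbitrarily small shift $\mu$, and we do not know whether the shift is needed there.

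\section{Abstract tools}

In this section $W$ is any Banach space and $X$ is a linear subspace. We call $J:W\to\R$ {\sl admissible} if it is even and continuous, $J(0)=0$, and its derivative $\langle dJ(u),\varphi\rangle$ at $u\in W$ in the direction $\varphi\in X$ exists, is linear in $\varphi$, and is continuous in $u$ for fixed $\varphi$. This framework is close to those of \cite{AB,CDM}. The function
\[
|dJ|(u)=\sup\{\langle dJ(u),\varphi\rangle:\ \varphi\in X,\ \|\varphi\|\le1\}\in[0,+\infty]
\]
is lower semicontinuous, and its zeros are the {\sl critical points} of $J$. A {\sl Cerami sequence} at level $c\in\R$ satisfies $J(u_n)\to c$ and $(1+\|u_n\|)|dJ|(u_n)\to0$.

Let $i$ be the cohomological index of Fadell and Rabinowitz, defined on symmetric subsets of $W\setminus\{0\}$. We use the following properties \cite{FR,PAO}.
\begin{itemize}
\item[$(i_1)$] Only the empty set has index $0$, and $i(S^{k-1})=k$.
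\item[$(i_2)$] If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$.
\item[$(i_3)$] $i(M\cup M')\le i(M)+i(M')$ for closed sets $M,M'$.
\item[$(i_4)$] Let $Z$ be compact, and let $W=D_0\cup D_1$ with $D_j$ closed and symmetric, $0\notin D_1$. If $\phi:Z\times[0,1]\to W$ is continuous, odd in its first variable, and $\phi(Z\times\{j\})\subset D_j$ for $j=0,1$, then $i(\phi(Z\times[0,1])\cap D_0\cap D_1)\ge i(Z)$.
\end{itemize}

\begin{lemma}\label{deform}
Let $J$ be admissible and $c\ne0$. Suppose that bounded Cerami sequences have convergent subsequences and that the set $K_c$ of critical points at level $c$ is finite. Let $0<R<\infty$; if all Cerami sequences are bounded, $R=\infty$ is also allowed. Then there are $\eps>0$, an open symmetric set $U$ with $i(\overline U)\le1$, empty if $K_c$ is empty, and an odd homeomorphism $\eta$ of $W$ such that $J\circ\eta\le J$, $\eta$ is the identity on $\{|J-c|\ge|c|/2\}$, and
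\[
u\notin U,\quad\|u\|\le R,\quad J(u)\le c+\eps\quad\Longrightarrow\quad J(\eta(u))<c .
\]
\end{lemma}

\begin{proof}
Let $U$ be the union of the open balls of radius $2\rho$ centered in $K_c$, with $\rho$ so small that their closures are disjoint and miss $0$. Then $i(\overline U)\le1$. For a small $\delta\in(0,|c|/2)$ we have $(1+\|u\|)|dJ|(u)>\delta$ on
\[
S=\{u:\ |J(u)-c|\le\delta,\ \dist(u,K_c)\ge\rho,\ \|u\|\le R+1\}.
\]
Thus near each point of $S$ we have $(1+\|u\|)\langle dJ(u),\varphi\rangle>\delta$ for a fixed $\varphi\in X$ with $\|\varphi\|\le1$. A partition of unity and symmetrization give an odd locally Lipschitz field $V$, vanishing on $\{|J-c|\ge|c|/2\}$, such that
\[
\|V(u)\|\le1+\|u\|,\qquad\langle dJ,V\rangle\ge0\text{ on }W,\qquad\langle dJ,V\rangle\ge\delta\text{ on }S.
\]
Locally $V$ takes values in a finite--dimensional subspace of $X$, and $J$ is $C^1$ on the translates of such a subspace. So the chain rule holds along the flow of $-V$, which is global. There is $\tau>0$ such that orbits starting in $\{\|u\|\le R\}\setminus U$ satisfy the last two conditions defining $S$ up to time $\tau$. Take for $\eta$ the flow at time $\tau$, and $\eps<\min\{\delta,\delta\tau\}$.
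\end{proof}

Now let $J_\mu=J-\mu B$, where $J$ and $B\ge0$ are admissible and $\mu$ ranges in an open interval $I$. We consider two kinds of minimax classes, the second based on Benci's pseudo--index \cite{B}.
\begin{itemize}
\item[(I)] $\A_k$ consists of the compact symmetric sets $M\not\ni0$ with $i(M)\ge k$.
\item[(II)] Fix a closed symmetric set $\M\not\ni0$ and a set $Z$ on which $J_\mu\le0$ for all $\mu\in I$. Let $\Gamma$ be the group of odd homeomorphisms of $W$ fixing $Z$ pointwise. Then $\A_k$ consists of the compact symmetric sets $M$ with $i(\gamma(M)\cap\M)\ge k$ for all $\gamma\in\Gamma$.
\end{itemize}
Put $c_k(\mu)=\inf_{M\in\A_k}\max_MJ_\mu$. The next result rests on the monotonicity trick of Struwe and Jeanjean \cite{St,Je}; see \cite{Sq,BIMM} for other nonsmooth versions.

\begin{theorem}\label{abstract}
Assume that the sets $\{J\le c,\ B\le c\}$ are bounded, and that bounded Cerami sequences of each $J_\mu$ have convergent subsequences. For $k_1\le k\le k_2$ and $\mu\in I$, let $c_k(\mu)$ be finite, negative in case {\rm(I)} and positive in case {\rm(II)}. Then $J_\mu$ has at least $k_2-k_1+1$ pairs of nontrivial critical points for almost every $\mu\in I$, and for every $\mu\in I$ such that all Cerami sequences of $J_\mu$ are bounded.
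\end{theorem}

\begin{proof}
The functions $c_k$ are nonincreasing, so they are all differentiable at almost every $\mu$. Fix such a $\mu$ and put $c=c_k(\mu)$. We may assume that $J_\mu$ has finitely many critical points. There is $L>0$ such that, for each small $h>0$, some $M\in\A_k$ satisfies $\max_MJ_{\mu-h}\le c+Lh$, that is,
\[
J_\mu\le c+(L-B)h\quad\text{on }M .
\]
Hence $B\le L$ on $M\cap\{J_\mu\ge c\}$, and this set lies in a ball whose radius $R$ does not depend on $h$. Apply Lemma \ref{deform} with this $R$, and then take $h\le\eps/L$. We obtain
\begin{equation}\label{below}
J_\mu<c\quad\text{on the compact set }\eta(M\setminus U).
\end{equation}
If instead all Cerami sequences of $J_\mu$ are bounded, we get \eqref{below} by taking $R=\infty$ and any $M\in\A_k$ with $\max_MJ_\mu\le c+\eps$.

In case (II) we have $\eta\in\Gamma$, because $c>0$. If $U$ were empty, $\eta(M)\in\A_k$ would contradict \eqref{below}. So $c$ is a critical value. If $k>k_1$, then $\eta(M\setminus U)\in\A_{k-1}$ by $(i_2)$ and $(i_3)$, so $c_{k-1}(\mu)<c$. The $c_k(\mu)$ are therefore distinct nonzero critical values.
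\end{proof}

\section{The Cerami--Palais--Smale condition}

We return to the spaces of the Introduction. Since $f_\mu$ satisfies the same hypotheses as $f$, we take $\mu=0$ in this section. If $p\le N$ we assume
\begin{description}
\item[$(H_5)$] $A_t$ is bounded, and $A+\frac1pA_t\,t\ge\alpha$ for $|t|\ge T$, for some $\alpha,T>0$.
\end{description}
Note that $(H_3)$ implies $(H_5)$. We may suppose $\alpha\le\alpha_0/2$, and then
\begin{equation}\label{theta}
A+\frac\theta pA_t\,t\ge\alpha\qquad\text{for }|t|\ge T,\ 0\le\theta\le1 .
\end{equation}
The letters $c,C$ denote positive constants. Our hypotheses give $A\le C$ and $|f|\le C|t|^{p-1}$. By dominated convergence $\J$ is admissible, with derivative \eqref{dJ}; for $p>N$ one uses $W\hookrightarrow L^\infty(\Omega)$. We put $T_kt=\max\{-k,\min\{t,k\}\}$ and $R_kt=t-T_kt$, and we pass to subsequences without comment.

\begin{remark}\label{test}
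Assume $(H_5)$ and $|d\J|(u)<\infty$. Let $\varphi\in W$ be the product of $u$ and a bounded nonnegative function. Then $A_t(x,u)\varphi$ is bounded below. Testing with $T_k\varphi$ and using monotone convergence, we see that \eqref{dJ} is finite and that $|\langle d\J(u),\varphi\rangle|\le|d\J|(u)\|\varphi\|$. So these unbounded test functions are allowed.
\end{remark}

We use two standard facts. The first is the inequality
\begin{equation}\label{FK}
|w|_p\le C\meas(\{w\ne0\})^{1/N}\|w\|,\qquad w\in W.
\end{equation}
For the second, let $z_n\rightharpoonup z$ in $W$, and let $c\le h_n\le C$ converge a.e.\ on $\{z\ne0\}$. Then
\begin{equation}\label{S}
\int_\Omega h_n\,\sa(\nabla z_n)\cdot\nabla(z_n-z)\to0\quad\Longrightarrow\quad\|z_n-z\|\to0 .
\end{equation}
Indeed, $\nabla z=0$ a.e.\ on $\{z=0\}$, so $h_n\sa(\nabla z)$ converges in $L^{p'}$, and \eqref{S} reduces to the usual $(S_+)$ property of the $p$-Laplacian.

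The next lemma is a form of the classical level set estimate of Ladyzhenskaya and Ural'tseva.

\begin{lemma}\label{tail}
Let $v_n\rightharpoonup v$ in $W$. Suppose that, for all large $k$ and with $C$ independent of $k$,
\begin{equation}\label{tailineq}
\|R_kv_n\|^p\le C\int_\Omega|v_n|^{p-1}|R_kv_n|+o(1)\qquad\text{as }n\to\infty.
\end{equation}
Then $v\in L^\infty(\Omega)$, and $\|R_kv_n\|\to0$ for all large $k$.
\end{lemma}

\begin{proof}
Put $y(k)=|R_kv|_1$, so that $-y'(k)=\meas(\{|v|>k\})$ a.e. Passing to the limit gives $\|R_kv\|^p\le Ck^{p-1}y+C|R_kv|_p^p$. For large $k$ the last term is absorbed by \eqref{FK}. H\"older's inequality and \eqref{FK} also give $y\le C(-y')^{1-1/p+1/N}\|R_kv\|$. Hence $y\le Ck(-y')^{1+\gamma}$ with $\gamma=\frac p{N(p-1)}$. As long as $y>0$, this reads $-(y^{\gamma/(1+\gamma)})'\ge ck^{-1/(1+\gamma)}$. The right side is not integrable at infinity, so $y$ vanishes for large $k$. The last assertion now follows from \eqref{tailineq}.
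\end{proof}

\begin{proposition}\label{bps}
Let $p>N$ or let $(H_5)$ hold. Every bounded Cerami sequence of $\J$ has a subsequence converging in $W$ to an element of $X$. In particular, critical points of $\J$ are solutions of $(P)$.
\end{proposition}

\begin{proof}
We follow the scheme of \cite{CP09}, with an exponential test function as in \cite{BMP}. Let $u_n\to u$ weakly and a.e. Under $(H_5)$, testing with $R_ku_n$ and using \eqref{theta} gives, for any Cerami sequence,
\begin{equation}\label{tailu}
\alpha\|R_ku_n\|^p\le C\int_\Omega|u_n|^{p-1}|R_ku_n|+o(1)\qquad\text{uniformly in }k\ge T.
\end{equation}
By Lemma \ref{tail}, $u$ is bounded and $\|R_ku_n\|\to0$ for some $k>|u|_\infty$. For $p>N$ this conclusion is immediate. In both cases $A_t(x,u_n)$ is uniformly bounded. So, for a large $K\ge1$, the function $\psi(t)=(e^{K|t|}-1)\,{\rm sign}\,t$ satisfies
\begin{equation}\label{psi}
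A(x,u_n)\psi'(t)-\frac1p|A_t(x,u_n)\psi(t)|\ge\frac{\alpha_0}2\qquad\text{for all }t.
\end{equation}
Put $z_n=T_ku_n$ and $w_n=z_n-u$, and test with $\psi(w_n)$. Since $\|u_n-z_n\|\to0$ and $\psi(w_n)\nabla u\to0$ in $L^p$, we get
\[
\int_\Omega\Big(A(x,u_n)\psi'(w_n)+\frac1pA_t(x,u_n)\psi(w_n)\Big)\sa(\nabla z_n)\cdot\nabla w_n\to0 .
\]
By \eqref{psi} and \eqref{S}, $u_n\to u$ in $W$. For the last assertion take a constant sequence.
\end{proof}

We turn to the boundedness of Cerami sequences. Let $A^0(x)=A(x,0)$. For $\sharp=0,\infty$ define, as in \cite{PS,CPP},
\[
I^\sharp(u)=\int_\Omega A^\sharp|\nabla u|^p,\qquad
\lambda_k^\sharp=\inf_{i(M)\ge k}\ \max_{u\in M}\frac{I^\sharp(u)}{|u|_p^p},
\]
where $M$ is a compact symmetric subset of $W\setminus\{0\}$. For $p=2$ these are the usual eigenvalues, repeated according to multiplicity. Put $H=pF-tf$, and consider the following conditions, where $\nu$ is either $1$ or $-1$:
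\begin{description}
\item[$(C_1)$] $(H_3)$ holds, $\lambda^\infty<\lambda_2^\infty$ and $\lambda^\infty\ne\lambda_1^\infty$;
\item[$(C_2)$] $(H_3)$ holds, $\lambda^\infty\notin\sigma(A_p^\infty)$, and $A/A^\infty$ is Lipschitz in $x$, uniformly in $t$;
\item[$(C_3)$] $\nu A_t\,t\ge0$, and $\nu H\to+\infty$ as $|t|\to\infty$;
\item[$(C_4)$] $\nu A_t\,t\ge0$, $\nu A_t\,t\ge c>0$ on $\Omega\times[t_1,t_2]$ for some $0<t_1<t_2$, and $\liminf_{|t|\to\infty}\nu H/|t|^{p-1}\ge0$.
\end{description}

\begin{proposition}\label{bound}
Let $p>N$ or let $(H_5)$ hold. Under any one of $(C_1)$--$(C_4)$, all Cerami sequences of $\J$ are bounded.
\end{proposition}

\begin{proof}
Suppose that $\|u_n\|\to\infty$, and let $v_n=u_n/\|u_n\|\to v$ weakly, in $L^p$ and a.e. Since $\J(u_n)$ is bounded, $\alpha_0\le\lambda^\infty|v|_p^p$. Thus $\lambda^\infty>0$ and $v\ne0$, and $|u_n|\to\infty$ a.e.\ on $\{v\ne0\}$.
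\smallskip

\noindent{\sl Cases $(C_3)$ and $(C_4)$.} As $\langle d\J(u_n),u_n\rangle-p\J(u_n)$ is bounded,
\begin{equation}\label{nq}
\frac1p\int_\Omega|A_t(x,u_n)u_n||\nabla u_n|^p+\int_\Omega\nu H(x,u_n)\le C.
\end{equation}
Under $(C_3)$ this contradicts Fatou's lemma, as in \cite{CM}. Under $(C_4)$, testing with $T_{t_2}u_n-T_{t_1}u_n$ and then using \eqref{nq} gives, for every $\eps>0$,
\[
c\int_\Omega|u_n|^{p-1}\le C+C\int_\Omega|A_t(x,u_n)u_n||\nabla u_n|^p\le C_\eps+\eps\int_\Omega|u_n|^{p-1}.
\]
So $\int_\Omega|u_n|^{p-1}$ is bounded, again a contradiction.
\smallskip

\noindent{\sl Case $(C_2)$.} The function $b=(A^\infty/A)^{1/p}$ is Lipschitz in $(x,t)$ and satisfies $Ab_t+\frac1pA_tb=0$. Put $b_n=b(x,u_n)$. Differentiating along almost every coordinate line shows that $\nabla b_n=b_t(x,u_n)\nabla u_n+\beta_n$, with $(\beta_n)$ bounded in $L^\infty$. Let $\beta$ be its weak$^*$ limit. When we test with $b_n\varphi$, $\varphi\in X$, the terms containing $|\nabla u_n|^p$ cancel:
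\begin{equation}\label{resc}
\int_\Omega A(x,u_n)\,\sa(\nabla v_n)\cdot(b_n\nabla\varphi+\varphi\beta_n)-\int_\Omega\frac{f(x,u_n)}{\|u_n\|^{p-1}}b_n\varphi=o(1)\|\varphi\|_X .
\end{equation}
By \eqref{tailu} at the level $k\|u_n\|$, Lemma \ref{tail} applies to $(v_n)$. Taking $\varphi=T_kv_n-v$ with $k$ large, we deduce from \eqref{S} that $v_n\to v$ in $W$. Next, $(b_n-1)v_n\to0$ in $L^p$, while its gradient
\[
\big(b_n-1+b_t(x,u_n)u_n\big)\nabla v_n+v_n\beta_n
\]
converges weakly to $v\beta$, by $(H_2)$ and $(H_3)$. Hence $\beta=0$ a.e.\ on $\{v\ne0\}$. In the limit \eqref{resc} says that $v$ is an eigenfunction with eigenvalue $\lambda^\infty$, which is excluded.
\smallskip

\noindent{\sl Case $(C_1)$.} Let $\tilde\psi$ be the $C^1$ function equal to $\psi$ on $[0,T]$ and affine on $[T,\infty)$. By convexity $\tilde\psi(t)\le t\tilde\psi'(t)$. Testing with $\pm\tilde\psi(u_n^\pm)$, where $u^\pm=\max\{\pm u,0\}$, we obtain from \eqref{theta} and \eqref{psi}
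\begin{equation}\label{pm}
\alpha\|u_n^\pm\|^p\le C|u_n^\pm|_p^p+o(1).
\end{equation}
If $\|u_n^+\|\to\infty$, the weak limit $w$ of $u_n^+/\|u_n^+\|$ is therefore nonzero. Testing with $(u_n-k)^+$ and letting $n\to\infty$, then $k\to\infty$, gives $I^\infty(w)\le\lambda^\infty|w|_p^p$. The same applies to $u_n^-$. In particular $\lambda_1^\infty\le\lambda^\infty$. If both norms diverged, the two limits would have zero product, and their span would give $\lambda_2^\infty\le\lambda^\infty$. So we may assume that $\|u_n^-\|$ is bounded.

We now use a Picone type argument (compare \cite{AH}). Fix $0\le\phi\in C_c^\infty(\Omega)$, a small $\eps>0$, and $k$ large depending on $\eps$. Test with $\phi^p\eta(u_n)$, where $\eta(t)=t^{1-p}$ for $t\ge k$ and $\eta(t)=k^{1-p}e^{K(k-t^+)}$ for $t\le k$. The quantity $A\eta'+\frac1pA_t\eta$ is at most $-(p-1)(1-\eps)At^{-p}$ for $t>k$, is at most a negative constant for $0<t<k$, and is bounded for $t<0$. On the first two ranges we use Young's inequality $p\,r^{p-1}s\le(p-1)\theta r^p+\theta^{1-p}s^p$, with $\theta=1-2\eps$ on the first. This gives
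\[
\begin{split}
&c\eps\int_\Omega\phi^p|\nabla\log\max\{u_n,k\}|^p+(\lambda^\infty-\eps)|\phi|_p^p\\
&\qquad\le(1+C\eps)I^\infty(\phi)+C_{\eps,\phi}\big(\meas(\{u_n\le k\})+\|u_n^-\|^p\big)+o(1).
\end{split}
\]
Thus the functions $\log\max\{u_n,k\}$ have gradients bounded in $L^p_{\rm loc}$. They diverge on a set of positive measure and $\Omega$ is connected, so by Poincar\'e's inequality they diverge in measure. Hence $\meas(\{u_n\le k\})\to0$, and $\|u_n^-\|\to0$ by \eqref{FK} and \eqref{pm}. Letting $n\to\infty$ and $\eps\to0$, we get $\lambda^\infty|\phi|_p^p\le I^\infty(\phi)$. By density $\lambda^\infty\le\lambda_1^\infty$, so $\lambda^\infty=\lambda_1^\infty$, which is excluded.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $p>1$, let $A(x,\cdot)$ be even and $f(x,\cdot)$ be odd, and assume $(H_0)$--$(H_2)$ and $(h_0)$--$(h_2)$. If $p\le N$, assume also $(H_5)$. Given integers $l,m\ge0$ with $l\ne m$, let $\Lambda$ be the open interval of those $\mu$ for which
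\begin{itemize}
\item[(i)] $\lambda_l^0<\lambda^0+\mu$ and $\lambda^\infty+\mu<\lambda_{m+1}^\infty$, if $l>m$;
\item[(ii)] $\lambda^0+\mu<\lambda_{l+1}^0$ and $\lambda_m^\infty<\lambda^\infty+\mu$, if $l<m$.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(a)] for almost every $\mu\in\Lambda$, problem $(P_\mu)$ has at least $|l-m|$ distinct pairs of nontrivial solutions;
\item[\rm(b)] if $0\in\Lambda$ and one of $(C_1)$--$(C_4)$ holds, the same is true of $(P)$.
\end{itemize}
\end{theorem}

Conditions $(C_3)$ and $(C_4)$ do not change when $f$ is replaced by $f_\mu$, so they give the conclusion for all $\mu\in\Lambda$. For instance, $(C_4)$ holds if $f=\lambda|t|^{p-2}t$ and $A=a_0(x)+a_1(x)t^2/(1+t^2)$, where $a_0,a_1$ are measurable and lie between positive constants.

The next two results, proved in Section \ref{secex}, show that the exceptional set in (a) can be nonempty. By the first, the bound $\lambda_2^\infty$ in $(C_1)$ cannot be raised and the regularity in $(C_2)$ cannot be dropped. By the second, non--resonance cannot be dropped from $(C_2)$.

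\begin{theorem}\label{exB}
Let $p=N=2$. On a rectangle there are $A$ and $f$ satisfying the hypotheses of Theorem \ref{main}, as well as $(H_3)$, $(H_4)$ and $\lambda^\infty\notin\sigma(A_2^\infty)$, such that $0\in\Lambda$ for $(l,m)=(1,2)$ and $(P)$ has only the trivial solution. The difference $\lambda^\infty-\lambda_2^\infty>0$ can be made arbitrarily small.
\end{theorem}

\begin{theorem}\label{exA}
Let $p=2$, $A\equiv1$, $N\ge3$, and let $(l,m)$ be $(N+1,2)$ or $(1,N)$. There are a cylinder $\Omega\subset\R^N$ and a smooth $f$, odd in $t$, satisfying $(h_0)$--$(h_2)$, with $f-\lambda^\infty t$ and $f_t$ bounded, such that $0\in\Lambda$ and $(P)$ has only the trivial solution.
\end{theorem}

The proof of Theorem \ref{main} requires two comparisons with the limit functionals.

\begin{lemma}\label{upper}
Let $\sharp\in\{0,\infty\}$. As $r>0$ tends to $\sharp$,
\[
p\,r^{-p}\J_\mu(ru)\to I^\sharp(u)-(\lambda^\sharp+\mu)|u|_p^p
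\]
uniformly for $u$ in compact subsets of $W$.
\end{lemma}

\begin{proof}
It suffices to consider sequences $r_n\to\sharp$ and $u_n\to u$ in $W$. The claim then follows by dominated convergence, since $\nabla u=0$ a.e.\ on $\{u=0\}$.
\end{proof}

\begin{lemma}\label{lower}
Let $\sharp\in\{0,\infty\}$ and $\lambda^\sharp+\mu<\lambda_k^\sharp$. There are $c,C>0$, $q>p$ and an odd homeomorphism $\Theta$ of $W$ with $\|\Theta u\|\ge c\|u\|$, such that every compact symmetric set of index at least $k$ contains a point $u$ where
\[
\J_\mu(u)\ge-C\quad\text{if }\sharp=\infty,\qquad
\J_\mu(u)\ge c\|\Theta u\|^p-C\|\Theta u\|^q\quad\text{if }\sharp=0 .
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ with $\lambda^\sharp+\mu+\eps<(1-\eps)\lambda_k^\sharp$, and $q>p$ with $W\subset L^q(\Omega)$. By $(H_0)$ or $(H_2)$, we have $A\ge(1-\eps)A^\sharp$ for $|t|$ in a neighborhood of $\sharp$. Let $\vartheta$ be the odd continuous piecewise linear function with slope $1$ there and slope $(\alpha_0/|A^\sharp|_\infty)^{1/p}$ elsewhere. Then $A\ge(1-\eps)A^\sharp(\vartheta')^p$ for all $t$, and $\vartheta(t)/t\to1$ as $|t|\to\sharp$. The map $\Theta u=\vartheta\circ u$ is an odd homeomorphism of $W$, and $v=\Theta u$ satisfies
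\[
p\J_\mu(u)\ge(1-\eps)I^\sharp(v)-(\lambda^\sharp+\mu+\eps)|v|_p^p-
\begin{cases}C&\text{if }\sharp=\infty,\\ C|v|_q^q&\text{if }\sharp=0.\end{cases}
\]
If $i(M)\ge k$, then $\Theta(M)$ contains a point $v$ with $I^\sharp(v)\ge\lambda_k^\sharp|v|_p^p$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{abstract} with $B(u)=\frac1p|u|_p^p$ on an arbitrary interval $I=(\mu_1,\mu_2)$ with endpoints in $\Lambda$. The sets $\{\J\le c,\ B\le c\}$ are bounded because $|F|\le C|t|^p$. In view of Propositions \ref{bps} and \ref{bound}, it remains to estimate the minimax values.

{\sl (i)} Case $l>m$. We use the classes (I), with $m+1\le k\le l$. There is a compact set $M$ of index at least $l$ on which $I^0(u)<(\lambda^0+\mu_1)|u|_p^p$. By Lemma \ref{upper}, $\J_{\mu_1}<0$ on $rM$ for small $r$, so $c_l<0$ on $I$. Lemma \ref{lower}, with $\sharp=\infty$ and $\mu=\mu_2$, gives $c_{m+1}>-\infty$ on $I$.

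{\sl (ii)} Case $l<m$. We use the classes (II), with $l+1\le k\le m$. Take $\Theta$ from Lemma \ref{lower} with $\sharp=0$, $\mu=\mu_2$, $k=l+1$. Fix $r>0$ with $cr^p>Cr^q$ and put $\M=\{\|\Theta u\|=r\}$. By Lemma \ref{upper}, a large dilation of a suitable set gives a compact symmetric $Z$ with $i(Z)\ge m$ on which $\J_{\mu_1}\le0$ and $\|\Theta u\|>r$.

If $M\in\A_{l+1}$, then $i(M\cap\M)\ge l+1$. Hence $c_{l+1}\ge cr^p-Cr^q>0$ on $I$. Finally, for $\gamma\in\Gamma$ apply $(i_4)$ to $(u,t)\mapsto\gamma(tu)$, with $D_0=\{\|\Theta u\|\le r\}$ and $D_1=\{\|\Theta u\|\ge r\}$. It shows that $\{tu:u\in Z,\ 0\le t\le1\}\in\A_m$, so $c_m<\infty$.
\end{proof}

\section{The counterexamples}\label{secex}

\begin{proof}[Proof of Theorem \ref{exB}]
We build the problem so that a change of unknown turns it into a semilinear equation with a nonlinear transmission condition along a nodal line. Let
\[
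\Omega=(-2\pi,2\pi)\times(0,\pi),\qquad\lambda=\tfrac54,\qquad\phi=\sin(x_1/2)\sin x_2 .
\]
Then $\lambda$ is the second Dirichlet eigenvalue of $-\Delta$. It is simple, with eigenfunction $\phi$. Let $\Omega_\pm=\Omega\cap\{\pm x_1>0\}$ and $\Sigma=\Omega\cap\{x_1=0\}$. Let $\cal H$ be the space of functions which are $H^1$ in each $\Omega_\pm$ and vanish on $\partial\Omega$. For $w,\zeta\in\cal H$, we denote by $w_\pm$ the traces on $\Sigma$, take gradients separately in $\Omega_\pm$, and put
\[
Q(w,\zeta)=\int_{\Omega_+\cup\Omega_-}(\nabla w\cdot\nabla\zeta-\lambda w\zeta),\qquad
\ell(y)=\frac12\int_0^\pi y\sin x_2\,dx_2 .
\]
The functions $\phi^{(\pm)}=\phi\,1_{\Omega_\pm}$ satisfy
\begin{equation}\label{Qphi}
Q(\phi^{(\pm)},\zeta)=\mp\ell(\zeta_\pm).
\end{equation}

\noindent{\sl Step 1: the data.} We choose small positive numbers $\eps_0$, then $\beta$, then $\delta$. Fix $\theta\in C_c^\infty(0,\pi)$ with $\ell(\theta)=1$ and $\|\theta-\frac4\pi\sin\|_{H^1}\le\eps_0$. Fix a nonzero $j\in C_c^\infty(0,\pi)$ with $j\theta=0$, and a nonzero $a\in C_c^\infty(\Omega_-)$ with $a\ge0$. Constants may depend on $\theta,j,a$, but not on $\beta,\delta$. There is $\kappa\in C^2(\overline{\Omega_+})$ with
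\[
\kappa(\Delta\kappa+\lambda\kappa)=\lambda,\qquad\kappa=1+\beta j\ \text{ on }\Sigma,\qquad\|\kappa-1\|_{C^2}\le C\beta .
\]
To see this, take a smooth convex domain containing $\Omega_+$ whose boundary contains $\Sigma$. After a slight dilation, $2\lambda$ is not one of its Dirichlet eigenvalues, and the implicit function theorem in $C^{2,\alpha}$ applies at $\kappa=1$.

Put $\kappa_0=1+\delta a$ and $V=\lambda+\Delta\kappa_0/\kappa_0-\lambda/\kappa_0^2$. Then $V=\delta(\Delta a+2\lambda a)+O(\delta^2)$ vanishes outside $\supp a$, and
\begin{equation}\label{V}
\int_\Omega V\phi^2=2\delta\int_\Omega a|\nabla\phi|^2+O(\delta^2)\ge c\delta .
\end{equation}
Let $P(t)=t^3/(1+t^2)$, $h(t)=t/(1+t^2)^2$ and $g(x,t)=V\phi\,h(t/\phi)$, with $g=0$ outside $\supp a$. Define
\[
\Theta(x,t)=\begin{cases}t+(\kappa(x)-1)P(t)&\text{in }\Omega_+,\\ t+\delta a(x)\,t/(1+t^2)&\text{in }\Omega_-,\end{cases}
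\]
\[
A=\Theta_t^2,\qquad f=\Theta_t\big(\Delta_x\Theta+\lambda\Theta-g(x,\Theta)\big).
\]
For small $\beta,\delta$, the hypotheses $(H_0)$--$(H_4)$ and $(h_0)$--$(h_2)$ hold. The choice of $\kappa$ and $V$ gives $\lambda^0=\lambda^\infty=\lambda$. Moreover $A^0=\kappa_0^2$, while $A^\infty=\kappa^2$ in $\Omega_+$ and $A^\infty=1$ in $\Omega_-$.
\smallskip

\noindent{\sl Step 2: the eigenvalues.} If $u\ne0$ is orthogonal to the first eigenfunction of $-\Delta$, then $I^0(u)\ge\|u\|^2\ge\lambda|u|_2^2$. The second inequality is strict unless $u\in\R\phi$, and then the first is strict. Hence $\lambda<\lambda_2^0$.

For $u\in W$ put $w=\sqrt{A^\infty}\,u$ and $y=u|_\Sigma$. Integration by parts gives
\[
I^\infty(u)-\lambda|u|_2^2=\tilde Q(w,w):=Q(w,w)+\int_\Sigma\kappa\,\partial_1\kappa\;y^2 .
\]
The form $\tilde Q$ vanishes on the span of $\phi^{(\pm)}$. The functionals $\tilde Q(\phi^{(-)},w)=\ell(y)$ and $\tilde Q(\phi^{(+)},w)=-\ell(\kappa y)$ are linearly independent, as $\kappa$ is not constant on $\Sigma$. If $w^{(\pm)}$ are dual to them, $\tilde Q$ is negative definite on the span of $\phi^{(\pm)}-\tau w^{(\pm)}$ for small $\tau>0$. So $\lambda_2^\infty<\lambda$. Clearly $\lambda_2^\infty\to\lambda$ as $\beta\to0$.

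Let $w$ be in the kernel of $\tilde Q$. Then $\Delta w+\lambda w=0$ in $\Omega_\pm$. Expanding in the modes $\sin kx_2$, we get $w=s_+\phi^{(+)}+s_-\phi^{(-)}+e$, where $e$ contains only modes $k\ge2$. So $|e|_2\le\frac12\|e\|$ and
\[
0=\tilde Q(w,w)\ge\Big(\frac{11}{16}-C\beta\Big)\|e\|^2.
\]
Thus $e=0$, and $s_\pm=0$ by the independence above. Hence $\lambda\notin\sigma(A_2^\infty)$.
\smallskip

\noindent{\sl Step 3: change of unknown.} For $u,\varphi\in X$ put $w=\Theta(x,u)$, $\zeta=\Theta_t(x,u)\varphi$ and $y=u|_\Sigma$. Then $w_-=y$ and $w_+=y+\beta jP(y)$. In $\Omega_\pm$ we have
\[
A\nabla u\cdot\nabla\varphi+\tfrac12A_t|\nabla u|^2\varphi=\nabla w\cdot\nabla\zeta+\zeta\Delta_x\Theta-\divg\big(\zeta\,\nabla_x\Theta(x,u)\big).
\]
Therefore $u$ solves $(P)$ if and only if
\begin{equation}\label{trans}
Q(w,\zeta)+\int_\Sigma\partial_1\kappa\,P(y)\,\zeta_++\int_\Omega g(x,w)\zeta=0
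\end{equation}
for all bounded $\zeta\in\cal H$ with $\zeta_+=(1+\beta jP'(y))\zeta_-$.

Let $u$ be a solution, and put $\gamma=|g(\cdot,w)|_2$ and $\omega=\int_\Omega g(x,w)\phi$. Taking $\zeta=\phi$ gives
\begin{equation}\label{omega}
\ell(\beta jP(y))=\omega .
\end{equation}
In $\Omega_\pm$ we have $\Delta w+\lambda w=g(x,w)$. Solving the ordinary differential equation for the first mode, we can write $w=s_+\phi^{(+)}+s_-\phi^{(-)}+e$, where the first mode of $e$ has norm at most $C\gamma$ in $\cal H$. In particular $|e|_2\le\frac12\|e\|+C\gamma$. For $\psi=\theta(x_2)\cos(x_1/4)$, the choice of $\theta$ gives
\begin{equation}\label{Qpsi}
|Q(e,\psi)|\le C_0\eps_0\|e\|+C\gamma,
\end{equation}
where $C_0$ denotes an absolute constant. Since $j\theta=0$, we may take $\zeta=\psi$ in \eqref{trans}, and we find
\begin{equation}\label{ss}
|s_+-s_-|\le C(\|e\|+\gamma).
\end{equation}

\noindent{\sl Step 4: an estimate for $e$.} The function $q(t)=t(1+t^2)/(3+t^2)$ satisfies
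\[
P'q=P,\qquad q'\ge\tfrac13,\qquad0\le tq(t)\le t^2,
\]
and $q'$ and $tq''$ are bounded. Hence $R(x_2,t)=q(t)+\beta jP(t)-q(t+\beta jP(t))$ satisfies $|R_t|\le C\beta$ and $|\partial_2R|\le C\beta|t|$. Take
\[
\zeta=q(e)-\ell(q(y))\psi+1_{\Omega_+}R\big(x_2,e(-x_1,x_2)\big).
\]
Its traces are $\zeta_-=q(y)-\ell(q(y))\theta$ and
\[
\zeta_+=\zeta_-+\beta jP(y)=(1+\beta jP'(y))\zeta_- .
\]
So $\zeta$ is allowed in \eqref{trans}. Moreover $\ell(\zeta_-)=0$, and $\ell(\zeta_+)=\omega$ by \eqref{omega}. Using \eqref{Qphi}, \eqref{Qpsi} and $|\ell(q(y))|\le C_0\|e\|$, we obtain
\[
Q(e,q(e))\le s_+\omega+(C_0\eps_0+C\beta)\|e\|^2+C\gamma\|e\| .
\]
On the other hand,
\[
Q(e,q(e))\ge\tfrac13\|e\|^2-\tfrac54|e|_2^2\ge\tfrac1{48}\|e\|^2-C\gamma(\|e\|+\gamma).
\]
Put $s=s_-$. As $|\omega|\le C\gamma$, for small $\eps_0$ and $\beta$ these inequalities and \eqref{ss} yield
\begin{equation}\label{key}
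\|e\|^2\le C(|s|\gamma+\gamma^2).
\end{equation}

\noindent{\sl Step 5: conclusion.} Since $|g|\le C\delta|t|$, we have $\gamma\le C\delta(|s|+\|e\|)$. For small $\delta$, \eqref{key} then gives
\[
\gamma\le C\delta|s|,\qquad\|e\|^2\le C|s|\gamma\le C\delta s^2 .
\]
If $s=0$, then $w=0$ by \eqref{ss}, so $u=0$. Suppose $s\ne0$. Interior $H^2$ estimates for $\Delta e+\lambda e=g(x,w)$ give $|e|\le C\sqrt\delta\,|s|$ on $\supp a$. Since $|th'(t)|\le3|h(t)|$, it follows that $h(w/\phi)=h(s)(1+O(\sqrt\delta))$ there. Hence $\gamma\le C\delta|h(s)|$, and $|\omega|\ge c\delta|h(s)|$ by \eqref{V}. From \eqref{omega}, $|P(t)|\le|t|^3$ and the trace inequality,
\[
c\delta|h(s)|\le C\int_\Sigma|y|^3\le C\|e\|^3\le C\big(\delta|s\,h(s)|\big)^{3/2}\le C\delta^{3/2}|h(s)|,
\]
because $|s^3h(s)|\le1$. This is impossible for small $\delta$.
\end{proof}

\begin{remark}\label{gap}
Take $\delta=0$ above. We still have $(H_0)$--$(H_4)$ and $\lambda^\infty\notin\sigma(A_2^\infty)$. By \eqref{trans}, the equation $\Theta(x,u_s)=s\phi$ defines an unbounded $C^1$ curve of solutions through $0$, along which $\J$ is therefore zero. This contradicts \cite[Proposition 3.5]{CPP}, which asserts for all $p>1$ that Palais--Smale sequences are bounded. Step 4 of the proof given there uses a cut--off which rises from $0$ to $1$ on $[\rho,2\rho]$ with derivative at most $2$. No such function exists for small $\rho$.
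\end{remark}

\begin{proof}[Proof of Theorem \ref{exA}]
We first construct a function on $\R^N$ whose expected critical points have escaped to infinity. We then realize it, to first order, on a cluster of $N$ eigenvalues. A screw symmetry controls the error at infinity.

Put $d=N-1$ and write $z=(s,y)\in\R\times\R^d$. Let $R_\theta$ be the rotation by $\theta$ in the first two coordinates of $\R^d$, let $\partial_\theta$ be the corresponding angular derivative, and put $Y=\partial_s-\partial_\theta$. A {\sl circular mean} is an average over these rotations. Fix an even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac14,\frac14]$.
\smallskip

\noindent{\sl Step 1: a model.} We construct an even $\Psi\in C^\infty(\R^N)$, vanishing for large $|y|$, such that, with $\Phi=\frac12|y|^2-\Psi$:
\begin{itemize}
\item[$(m_1)$] the only critical point of $\Phi$ is $0$, and it is a nondegenerate local maximum;
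\item[$(m_2)$] $|\nabla_y\Phi|+s^{3/2}|Y\Phi|\ge c$ for $s\ge3$;
\item[$(m_3)$] $\Psi=W_0(R_sy)+s^{-1/2}W_1(R_sy)$ for $s\ge3$, where $W_0,W_1\in C_c^\infty(\R^d)$ have zero circular means.
\end{itemize}
Take an even Morse function $h$ on $\R^d$ with a local maximum at $0$ and equal to $\frac12|y|^2$ for large $|y|$. Let $k_0\in C_c^\infty$ be even, equal to $1$ near $0$ and to $0$ near the other critical points of $h$. Let $k_1\in C_c^\infty$ be odd, equal to $0$ near $0$ and to $1$ or $-1$ near each of the others. Choose a smooth even $b_0$ with $b_0''(0)<0$ and $b_0'<0$ on $(0,\infty)$, and a smooth odd $b_1$ with $b_1'>0$, such that $b_0=2-b_1=s^{-1/2}$ for $s\ge1$. For small $\delta>0$, the even function
\[
\Phi_0(s,y)=h(y)+\delta\big(b_0(s)k_0(y)+b_1(s)k_1(y)\big)
\]
has $\nabla_y\Phi_0=0$ exactly where $\nabla h=0$. So it satisfies $(m_1)$, and
\begin{equation}\label{model}
|\nabla_y\Phi_0|+s^{3/2}|\partial_s\Phi_0|\ge c\qquad\text{for }s\ge2.
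\end{equation}
For $s\ge1$ we can write $\Phi_0=\frac12|y|^2-U_0(y)-s^{-1/2}U_1(y)$ with $U_0,U_1\in C_c^\infty$.

Let $M_j$ be the circular mean of $U_j(\cdot-ne_1)$. The support of the latter function meets each orbit within an angle $O(1/n)$, so $\|M_j\|_{C^1}=O(1/n)$. Let $\vartheta$ be smooth, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. For $s\ge0$ put
\[
\Phi_1(s,y)=\Phi_0\big(s,y-n\vartheta(s)e_1\big)-\tfrac12n^2+\vartheta(s-1)\big(M_0(y)+s^{-1/2}M_1(y)\big).
\]
Fix $n$ so large that \eqref{model} holds for $\Phi_1$, with a smaller $c$. Then no new critical point appears. For large $|y|$, the function $\frac12|y|^2-\Phi_1$ is affine in $y$, with bounded coefficients. Hence, for large $L$,
\[
\Psi(s,y)=\zeta(|y|/L)\Big(\tfrac12|y|^2-\Phi_1\big(s,R_{s\vartheta(s)}y\big)\Big),\qquad s\ge0,
\]
extended by evenness, satisfies $(m_1)$--$(m_3)$.
\smallskip

\noindent{\sl Step 2: decomposition into plane waves.} This is a form of Radon's inversion formula. Let $\Psi_0=\zeta(D_s)\Psi$, where $\zeta(D_s)$ is the Fourier multiplier in $s$. By $(m_3)$, up to an element of $C_c^\infty$, $\Psi$ is a sum of four series $\sum_{k\ne0}b(\pm s)e^{iks}w_k(y)$. Here $w_k$ decreases rapidly in $C_c^\infty$, and $b$ is smooth, equal to $0$ for $s\le2$ and to $1$ or $s^{-1/2}$ for $s\ge3$. The transform $\hat b$ is smooth, with bounded derivatives, on $\{|\xi|\ge\frac12\}$. Therefore $\Psi_0$ is an even Schwartz function, and
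\[
\Psi_0(z)=\int_{S^{N-1}}K(\omega,z\cdot\omega)\,d\omega,\quad
K(\omega,t)=\frac1{(2\pi)^N}\int_0^\infty\hat\Psi_0(r\omega)r^{N-1}\cos(rt)\,dr .
\]
Since $N\ge3$, three integrations by parts show that $K$ and all its derivatives are $O((1+|t|)^{-3})$.

For the remainder, let $M(\xi)=|\xi|^d(1-\zeta(\xi))$ and define
\[
\Gamma(\tau,a)=\frac1{(2\pi)^d}\int_{\R^d}\big(M(D_s)\Psi\big)(\tau-a\cdot y,y)\,dy,\qquad(\tau,a)\in\R\times\R^d .
\]
This function is even in $\tau$, and the map $\Psi\mapsto\Gamma$ commutes with $Y$. For every large $k$, $M(D_s)$ is $\partial_s^k$ composed with convolution by a rapidly decreasing kernel. Under the integral, $a_i\partial_s$ can be replaced by $\partial_{y_i}$. Also, all derivatives of $\Psi$ are bounded, and those of $Y\Psi$ are $O((1+s^+)^{-3/2})$. It follows that, for all $k$ and all derivatives $\partial^\iota$,
\begin{equation}\label{Gamma}
|\partial^\iota\Gamma|+(1+\tau^+)^{3/2}|\partial^\iota Y\Gamma|\le C_{\iota,k}(1+|a|)^{-k}.
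\end{equation}
Moreover,
\[
\Psi(s,y)-\Psi_0(s,y)=\int_{\R^d}\Gamma(s+a\cdot y,a)\,da .
\]
For compactly supported $\Psi$ this is Fourier inversion, since the transform of $\Gamma$ in $\tau$ is $(2\pi)^{-d}M(\xi)\hat\Psi(\xi,\xi a)$. Our case follows by applying this to $\zeta(s/k)\Psi$ and using dominated convergence.
\smallskip

\noindent{\sl Step 3: the equation.} Let $B$ be the unit ball of $\R^d$, with first two distinct Dirichlet eigenvalues $\nu_0<\nu_1$. On $\Omega=B\times(-\pi,\pi)$, with points $x=(x',x_N)$, consider
\[
{\cal L}=-\Delta_{x'}-\kappa\,\partial_N^2,\qquad\tfrac34\kappa=\nu_1-\nu_0-\eps,
\]
where $\eps\ne0$ is small. Rescaling $x_N$ turns $\cal L$ into $-\Delta$ on a cylinder. The number $\lambda=\nu_0+\kappa$ is a simple eigenvalue, with eigenfunction $\phi=\rho_0(|x'|)\sin x_N$. The number $\lambda+\eps$ is an eigenvalue of multiplicity $d$, whose eigenfunctions are the components of $\chi=\rho_1(|x'|)\cos(x_N/2)\,x'$. The other eigenvalues stay away from $\lambda$, and exactly one of them is smaller. We normalize $E=(\phi,\chi)$ to be orthonormal in $L^2$; it does not depend on $\eps$.

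We have $E(0)=0$ and $\rho_0(0),\rho_1(0)>0$. So $E$ is a diffeomorphism, and $\partial_N\phi\ge c$, on a small cylinder $D$ centered at $0$. Take a radial $\varrho\in C_c^\infty(E(D)\setminus\{0\})$ with $\int_0^\infty\varrho(r)r^{N-1}dr=1$. Put $\sigma=\varrho(|E|)|\det DE|$ in $D$ and $\sigma=0$ elsewhere. This function is rotation invariant. Define
\[
G_0(x,t)=\sigma K\Big(\frac E{|E|},\frac t{|E|}\Big),\qquad
G_1(x,t)=\frac{\sigma|E|^N}{2|\phi|^N}\,\Gamma\Big(\frac t\phi,\frac\chi\phi\Big).
\]
On $\supp\sigma$ we have $1+|\chi/\phi|\ge c/|\phi|$. By \eqref{Gamma}, $G_1$ extends smoothly by zero to $\{\phi=0\}$, with bounded $t$-derivatives. On each hemisphere, the map $(\omega_0,\omega')\mapsto a=\omega'/\omega_0$ has Jacobian $|\omega_0|^{-N}$. Hence Step 2 gives
\begin{equation}\label{rep}
\Psi(z)=\int_\Omega(G_0+G_1)(x,z\cdot E(x))\,dx .
\end{equation}
Let $g^*=\partial_t(G_0+G_1)$, fix $b>\max\{1,\sup|g_t^*|\}$, and put
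\[
g_2=\zeta(t/\eps)(bt-g^*),\qquad G_2(x,t)=\int_{-\infty}^tg_2(x,r)\,dr,\qquad g=g^*+g_2 .
\]
Then $g$ is smooth and odd in $t$, $g=bt$ near $t=0$, and $g,g_t$ are bounded uniformly in $\eps$. Also $tg_2\ge0$, $|g_2|\le C|\eps|$, and $G_2=0$ for $|t|\ge|\eps|$. Our problem is
\begin{equation}\label{semi}
{\cal L}u=\lambda u+\eps g(x,u),\qquad u\in H^1_0(\Omega).
\end{equation}
Here $\lambda^\infty=\lambda$ and $\lambda^0=\lambda+\eps b$. So $0\in\Lambda$, with $(l,m)=(N+1,2)$ if $\eps>0$ and $(l,m)=(1,N)$ if $\eps<0$.
\smallskip

\noindent{\sl Step 4: reduction.} From now on constants do not depend on $\eps$. Let $u=z\cdot E+v$ solve \eqref{semi}, with $v$ orthogonal to the components of $E$. By oddness we may assume $s\ge0$. The spectral gap and standard elliptic estimates give
\begin{equation}\label{v}
|v|_2\le C|\eps||z|,\qquad|v|_\infty+\|v\|_{C^1(\overline D)}\le C|\eps| .
\end{equation}
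Testing \eqref{semi} with $E$ gives $(0,y)=\int_\Omega g(x,u)E$. Comparing with \eqref{rep}, and using $tg_2\ge0$ for the last inequality, we get
\begin{equation}\label{red}
|y|\le C,\qquad|\nabla\Phi(z)|\le C|\eps|,\qquad z\cdot\nabla\Phi(z)\ge-C|\eps||z|^2 .
\end{equation}

\noindent{\sl Step 5: a bound for $s$.} Let $\partial_\theta$ act on $x'$ and put $H_j=\phi\,\partial_tG_j-\partial_\theta G_j$. As $\Omega$ is convex and rotation invariant, $u\in H^2$ and $\partial_\theta u\in H^1_0$. Testing \eqref{semi} with $\phi+\partial_\theta u$ and integrating by parts in $\theta$ gives
\[
\int_\Omega(H_0+H_1+H_2)(x,u)=0 .
\]
Differentiating \eqref{rep} gives instead
\[
\int_\Omega(H_0+H_1)(x,z\cdot E)=Y\Psi(z)=-Y\Phi(z).
\]
We compare these identities for large $s$. Let $w$ be either $u$ or $z\cdot E$. Then $w-s\phi$ is bounded in $L^\infty(\Omega)$ and in $C^1(\overline D)$.

For $j=0,2$, since $|\phi|^{-3/4}$ is integrable,
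\[
\int_\Omega|\phi\,\partial_tG_j(x,w)|\le C\int_\Omega\frac{|\phi|}{(1+s|\phi|)^3}\le Cs^{-7/4}.
\]
The functions $\partial_\theta G_j$ vanish outside $D$, and they and their $x$-derivatives are $O((1+|t|)^{-3})$. In $D$ we change variable from $x_N$ to $t=w(x',x_N)$. Then $|x_N|\le C(1+|t|)/s$, and the range of $t$ contains $[-cs,cs]$. So
\[
\int_D(\partial_\theta G_j)(x,w)\,dx=\frac1s\int_\R\int_B\frac{\partial_\theta G_j(x',0,t)}{\partial_N\phi(x',0)}\,dx'dt+O(s^{-2}).
\]
The double integral vanishes because $\partial_N\phi(x',0)$ is radial.

Finally, $H_1$ is obtained from $G_1$ by replacing $\Gamma$ with $Y\Gamma$. If $|t-s\phi|\le C$, then $1+(t/\phi)^+\ge cs|\phi|$. By \eqref{Gamma}, which absorbs all negative powers of $|\phi|$, we get $|\partial_tH_1(x,t)|\le Cs^{-3/2}$. Hence $|H_1(x,u)-H_1(x,z\cdot E)|\le C|\eps|s^{-3/2}$. Altogether, with \eqref{red},
\[
|\nabla_y\Phi(z)|+s^{3/2}|Y\Phi(z)|\le C\big(|\eps|+s^{-1/4}\big).
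\]
By $(m_2)$, $s$ is bounded independently of the small number $\eps$.
\smallskip

\noindent{\sl Step 6: conclusion.} Now $z$ lies in a fixed compact set and $|\nabla\Phi(z)|\le C|\eps|$. By $(m_1)$, for small $\eps$ the point $z$ lies in a neighborhood of $0$ where $z\cdot\nabla\Phi(z)\le-c|z|^2$. Then \eqref{red} forces $z=0$, and \eqref{v} gives $u=0$.
\end{proof}

\end{document}
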